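\documentclass{article}
\title{Oscillations of Mertens' function from one lattice reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{float}
\usepackage{algorithm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof of Best and Trudgian's theorem that $\limsup M(x)x^{-1/2}\geq 1.6383$ and $\liminf M(x)x^{-1/2}\leq -1.6383$. The analysis is reduced to Landau's theorem and the positivity of one square, and the computation from $1501$ lattice reductions to one. The proof remains computer-assisted. We have not run the shorter computation; we deduce that it succeeds from the output that Best and Trudgian published.
\end{abstract}

\section{Introduction and Results}
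Let $0<\gamma_1\leq\gamma_2\leq\cdots$ be the ordinates of the zeroes of $\zeta(s)$ in the upper half-plane, and let $M(x)=\sum_{n\leq x}\mu(n)$. Ingham \cite{Ingham} proved that if the $\gamma_n$ satisfy no integer relation, then $M(x)x^{-1/2}$ is unbounded in both directions. This was evidence against Mertens' conjecture $|M(x)|\leq x^{1/2}$, which Odlyzko and te Riele \cite{OtR} later disproved.

Bateman et al.\ \cite{Bateman} showed that only relations with small coefficients matter. Grosswald \cite{Grosswald}, Diamond \cite{Diamond}, and Anderson and Stark \cite{AS} obtained explicit oscillations from the absence of finitely many relations. Best and Trudgian \cite{BT} excluded enough relations by computer to prove

\begin{theorem}[Best and Trudgian]\label{main}
\[
\limsup_{x\to\infty}M(x)x^{-1/2}\geq 1.6383,\qquad
\liminf_{x\to\infty}M(x)x^{-1/2}\leq -1.6383 .
\]
\end{theorem}

Their proof first reduces to the case in which the Riemann hypothesis holds and all zeroes are simple. It then applies the theorem of Anderson and Stark with a different kernel, an extension proved in \cite{MT17}. Checking the hypothesis of that theorem takes $1501$ lattice reductions of rank $500$ or $501$. Later applications, such as \cite{MT19}, follow the same plan. The simplest proof that we know is Hurst's \cite{Hurst}, which gives the better constants $1.826054$ and $-1.837625$. It quotes an inequality of Ingham and uses two reductions of rank $802$, one for each sign.

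We make two simplifications. In \S\ref{outline} we prove a single inequality from Landau's theorem, with no case distinction over the Riemann hypothesis and no appeal to almost periodicity or to Kronecker's theorem. The analytic theorems quoted in \cite{BT} and \cite{Hurst} each follow from it in a few lines. In \S\ref{comp} we show that one reduction of rank $500$, followed by rounding, suffices for both signs.

This falls short of a proof independent of \cite{BT}. We use none of the lemmas of that paper, but we do use three outputs of its computation, listed in \S\ref{results}, and they carry an essential part of the difficulty. We have not found a way to avoid such a computation. Indeed, Kim and Nguyen \cite{KN} remark that no disproof of Mertens' conjecture without lattice reduction is known.

\section{Outline}\label{outline}
Fix $T>0$, and let $\Gamma$ be the set of $\gamma\in(0,T)$ with $\zeta(\frac12+i\gamma)=0$. We suppose that these finitely many zeroes are simple. This is known far beyond the heights used here, since the first $7.5\times10^7$ zeroes are simple and lie on the critical line \cite{Brent}.

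Let $h(x)=\sqrt{2/T}\,\sin(\pi x/T)$ on $[0,T]$ and $h(x)=0$ elsewhere, and put $f(t)=\int_{-\infty}^{\infty}h(x+t)h(x)\,dx$. Then $f\geq0$, $f(t)=0$ for $|t|\geq T$, and
\[
f(t)=\Bigl(1-\frac{|t|}{T}\Bigr)\cos\frac{\pi t}{T}+\frac1\pi\sin\frac{\pi|t|}{T}\qquad(|t|\leq T).
\]
This is the kernel of Jurkat and Peyerimhoff \cite{JP}, used also in \cite{BT,Hurst,OtR}. Writing $\rho=\frac12+it$, define
\[
R(t)=\frac{f(t)}{\rho\,\zeta'(\rho)}\quad\text{if }|t|\in\Gamma,\qquad R(t)=0\quad\text{otherwise}.
\]
Note that $R(-t)=\overline{R(t)}$.

We need Landau's theorem \cite[Lemma 15.1]{MV} in the following form. Let $A(u)$ be real, piecewise continuous, bounded on finite intervals, and non-negative for large $u$. If $\int_0^\infty A(u)e^{-su}\,du$ has a finite abscissa of convergence $\sigma_c$, then the function it defines is singular at $s=\sigma_c$.

\begin{theorem}\label{form}
Let $\Lambda$ be a finite set of real numbers, and let $a_\lambda$, for $\lambda\in\Lambda$, be complex numbers with $\sum|a_\lambda|^2=1$. Then the real number
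\[
Q=\sum_{\lambda,\nu\in\Lambda}a_\lambda\overline{a_\nu}\,R(\lambda-\nu)
\]
satisfies $\liminf_{x\to\infty}M(x)x^{-1/2}\leq Q\leq\limsup_{x\to\infty}M(x)x^{-1/2}$.
\end{theorem}

\begin{proof}
Let $\varepsilon=\pm1$, and suppose that $\varepsilon M(x)\leq Cx^{1/2}$ for all large $x$. It is enough to show that $\varepsilon Q\leq C$.

The function $A(u)=C-\varepsilon e^{-u/2}M(e^u)$ is non-negative for large $u$, and for $\Re s>\frac12$ we have
\begin{equation}\label{laplace}
G(s):=\int_0^\infty A(u)e^{-su}\,du=\frac Cs-\frac{\varepsilon}{(s+\frac12)\zeta(s+\frac12)}.
\end{equation}
Since $\zeta$ has no positive real zero, the right side is regular at every real $s>0$. By Landau's theorem the integral converges, and (\ref{laplace}) holds, for $\Re s>0$.

Now consider the non-negative function
\begin{align*}
P(u)&=\int_{-\infty}^{\infty}\Bigl|\sum_{\lambda}a_\lambda h(x+\lambda)e^{-i\lambda u}\Bigr|^2dx\\
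&=\sum_{\lambda,\nu}a_\lambda\overline{a_\nu}\,f(\lambda-\nu)e^{-i(\lambda-\nu)u}.
\end{align*}
For $\sigma>0$,
\[
\sigma\int_0^\infty A(u)P(u)e^{-\sigma u}\,du
=\sum_{\lambda,\nu}a_\lambda\overline{a_\nu}\,f(\lambda-\nu)\,\sigma G\bigl(\sigma+i(\lambda-\nu)\bigr).
\]
Let $\sigma\to0^+$. The integrand is non-negative outside a fixed bounded interval, so the left side is at least $-O(\sigma)$. By (\ref{laplace}), $f(t)\,\sigma G(\sigma+it)$ tends to $C$ if $t=0$ and to $-\varepsilon R(t)$ otherwise. Hence the right side tends to $C-\varepsilon Q$, which is therefore non-negative.
\end{proof}

The ideas here are old. Testing against a non-negative trigonometric polynomial is the device in Bohr and Jessen's proof of Kronecker's theorem \cite{BJ}, and oscillation theorems of this kind are the subject of \cite{AS,Bateman,Diamond,Grosswald}. The economy comes from putting the kernel $f$ inside the square, so that no separate smoothing argument is needed.

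\subsection{Mertens' Conjecture}
Let $\Gamma'=\{\eta_1,\ldots,\eta_n\}$ be a subset of $\Gamma$ with $n$ elements. For $c\in\mathbb Z^n$ write $c\cdot\eta=\sum c_j\eta_j$, and let $e_1,\ldots,e_n$ be the standard basis of $\mathbb Z^n$. The following notion is from \cite{AS}.

\begin{defn}
Let $N$ be a positive integer. We call $\Gamma'$ $N$-independent in $\Gamma$ if the only $c\in\mathbb Z^n$ with $\max|c_j|\leq N$ and $c\cdot\eta\in\Gamma\cup\{0\}$ are $0,e_1,\ldots,e_n$.
\end{defn}

\begin{cor}\label{osc}
Let $S=2\sum_{j=1}^n|R(\eta_j)|$. If $\Gamma'$ is $N$-independent in $\Gamma$, then
\[
\limsup_{x\to\infty}\frac{M(x)}{x^{1/2}}\geq S\cos\frac{\pi}{N+2},\qquad
\liminf_{x\to\infty}\frac{M(x)}{x^{1/2}}\leq -S\cos\frac{\pi}{N+2}.
\]
\end{cor}

\begin{proof}
Put $\theta=\pi/(N+2)$ and $w_m=\kappa\sin m\theta$, where $\kappa>0$ is chosen so that $\sum_{m=1}^{N+1}w_m^2=1$. Multiply the identity $w_{m-1}+w_{m+1}=2w_m\cos\theta$ by $w_m$ and sum over $1\leq m\leq N+1$. As $w_0=w_{N+2}=0$, we get $\sum_{m=1}^{N}w_mw_{m+1}=\cos\theta$.

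Given $z_1,\ldots,z_n$ of modulus $1$, take
\[
\Lambda=\bigl\{k\cdot\eta:\ k\in\{1,\ldots,N+1\}^n\bigr\},\qquad
a_{k\cdot\eta}=\prod_{j=1}^n w_{k_j}z_j^{k_j}.
\]
By independence the numbers $k\cdot\eta$ are distinct, so $a_\lambda$ is well defined and $\sum|a_\lambda|^2=1$. By independence again, $k\cdot\eta-l\cdot\eta$ lies in $\Gamma$ only when $k-l=e_j$ for some $j$. The sum of $a_{k\cdot\eta}\overline{a_{l\cdot\eta}}$ over the pairs with $k-l=e_j$ factorises and equals $z_j\cos\theta$. Thus
\[
Q=2\cos\theta\;\Re\sum_{j=1}^n z_jR(\eta_j).
\]
Choose the $z_j$ so that $z_jR(\eta_j)=|R(\eta_j)|$, and apply Theorem \ref{form} with $z_j$ and then with $-z_j$.
\end{proof}

Equal weights would give the factor $N/(N+1)$ of \cite{AS,MT17}. The sine weights are Fej\'er's \cite{Fejer}.

\section{Computation}\label{comp}
It remains to check independence. Fix a large integer $K$, and for $c\in\mathbb Z^n$ and $t\in\mathbb R$ define the points
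\[
v(c)=\Bigl(c_1,\ldots,c_n,\ \sum_{j=1}^n c_j\lfloor K\eta_j\rfloor\Bigr),\qquad
q_t=\bigl(0,\ldots,0,\lfloor Kt\rfloor\bigr)
\]
of $\mathbb Z^{n+1}$. The set $L=v(\mathbb Z^n)$ is the usual lattice for detecting integer relations \cite{LLL}. In \cite{BT} a further lattice is reduced for every $t\in\Gamma\setminus\Gamma'$. We observe instead that a relation $c\cdot\eta=t$ puts a point of $L$ close to $q_t$, and that any such point is found by rounding.

Given a basis $b_1,\ldots,b_n$ of $L$, with Gram--Schmidt vectors $b_1^*,\ldots,b_n^*$, and a point $q\in\mathbb R^{n+1}$, define $x_n,x_{n-1},\ldots,x_1$ in turn by
\begin{equation}\label{round}
x_i=\Biggl\lfloor\frac{\bigl\langle q-\sum_{j>i}x_jb_j,\ b_i^*\bigr\rangle}{|b_i^*|^2}+\frac12\Biggr\rfloor,
\end{equation}
and put $[q]=\sum x_ib_i$. This is Babai's nearest-plane procedure \cite{Babai}. Rozmarynowycz and Kim \cite{RK} pointed out its role in the method of Odlyzko and te Riele, where it finds an approximation. Here it proves that there is none.

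\begin{algorithm}[H]
\textbf{Input:} $\Gamma$, $\Gamma'$, $K$, $N$, and $D>0$ with $D^2>nN^2+(nN+1)^2$.
\begin{enumerate}
\item Compute a reduced basis $b_1,\ldots,b_n$ of $L$.
\item Check that $|b_i^*|\geq 2D$ for every $i$.
\item Check that $\bigl|[q_t]-q_t\bigr|\geq D$ for every $t\in\Gamma\setminus\Gamma'$.
\end{enumerate}
\caption{A test for $N$-independence.}\label{alg}
\end{algorithm}

\subsection{Finer Details}
The way in which the basis was found plays no part in the proof, and both checks can be made in exact rational arithmetic.

\begin{Lem}\label{test}
If some basis of $L$ passes steps 2 and 3, then $\Gamma'$ is $N$-independent in $\Gamma$.
\end{Lem}

\begin{proof}
Suppose that $c\cdot\eta=t$ and $\max|c_j|\leq N$. The last coordinate of $v(c)-q_t$ is $\{Kt\}-\sum c_j\{K\eta_j\}$, where the braces denote fractional parts. Hence
\[
|v(c)-q_t|^2\leq nN^2+(nN+1)^2<D^2 .
\]
Write $v(c)=\sum y_ib_i$ with $y_i\in\mathbb Z$, and apply (\ref{round}) to $q_t$. If $x_j=y_j$ for all $j>i$, then the first quotient in (\ref{round}) equals
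\[
y_i+\frac{\langle q_t-v(c),\,b_i^*\rangle}{|b_i^*|^2}.
\]
By step 2 this differs from $y_i$ by less than $\frac12$, so $x_i=y_i$. Downward induction gives $v(c)=[q_t]$.

Thus each $t$ has at most one such representation $c$. For $t=0$ and $t=\eta_j$ it must be $0$ and $e_j$ respectively. For $t\in\Gamma\setminus\Gamma'$ there is none, by step 3.
\end{proof}

\subsection{Results}\label{results}
We take the parameters of \cite[\S3.4]{BT}. Thus $T$ is just below $\gamma_{2001}$, so that $\Gamma=\{\gamma_1,\ldots,\gamma_{2000}\}$; the set $\Gamma'$ consists of the $n=500$ ordinates with the largest $|R(\gamma)|$; and $K=10^{9000}$. We use the following numerical facts from that paper, which we have not recomputed.

\begin{enumerate}
\item[(a)] $\frac{4976}{4977}\,S\geq1.6383$.
\item[(b)] LLL-reduction of $L$, with $\delta=\frac34$, returned a basis with $\min|b_i^*|\geq500\cdot794948$.
\item[(c)] For $t\in\Gamma\setminus\Gamma'$, the lattice formed like $L$ from $\eta_1,\ldots,\eta_n,t$ has no non-zero vector shorter than $500\cdot4976$.
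\end{enumerate}

Fact (a) is the evaluation of a sum of $500$ terms from which the constant in \cite{BT} arises; $S$ is not printed there separately. Facts (b) and (c) restate the two reported `candidates', $794948$ and $4976$. A candidate $N'$ means that every Gram--Schmidt vector of the reduced basis, and hence every non-zero lattice vector, has squared length at least $(n^2+n)N'^2$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=1000$ and $D=10^6$, so that $nN^2+(nN+1)^2<3\cdot10^{11}<D^2$. The basis in (b) passes step 2.

Let $t\in\Gamma\setminus\Gamma'$. For every $c\in\mathbb Z^n$ the lattice in (c) contains the non-zero vector
\[
\Bigl(c_1,\ldots,c_n,\,-1,\ \sum c_j\lfloor K\eta_j\rfloor-\lfloor Kt\rfloor\Bigr),
\]
whose squared length is $|v(c)-q_t|^2+1$. So every point of $L$, and in particular $[q_t]$, is more than $2\cdot10^6$ from $q_t$. Step 3 is therefore passed.

By Lemma \ref{test}, $\Gamma'$ is $1000$-independent in $\Gamma$. By (a) we have $S>1.6386$, whence
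\[
S\cos\frac{\pi}{1002}>1.6386\,(1-5\cdot10^{-6})>1.6383 .
\]
Corollary \ref{osc} now gives both inequalities.
\end{proof}

Fact (c) was obtained in \cite{BT} by $1500$ reductions. We cite it only because it determines the outcome of step 3, which we have not run. To verify Theorem \ref{main} from scratch one computes the zeroes and $S$, reduces $L$ once, and rounds $1500$ points.

\subsection{Improvements}
The choice $N=1000$ is generous. Since $\cos(\pi/157)>1-\pi^2/(2\cdot157^2)>4976/4977$, the values $N=155$ and $D=78000$ already give Theorem \ref{main}. The basis in (b) then passes step 2 by a factor of more than $2500$. This suggests that fewer digits would do, but only a new computation could confirm it.

\subsection{Other theorems}
Theorem \ref{form} also contains the inequality on which \cite{OtR} and \cite{Hurst} rest.

\begin{cor}[Ingham's inequality, with the kernel $f$]\label{ing}
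For every real $y$,
\[
\liminf_{x\to\infty}\frac{M(x)}{x^{1/2}}\leq 2\,\Re\sum_{\gamma\in\Gamma}R(\gamma)e^{i\gamma y}\leq\limsup_{x\to\infty}\frac{M(x)}{x^{1/2}}.
\]
\end{cor}

\begin{proof}
The additive group generated by $\Gamma$ is finitely generated and torsion-free, so it has a basis $\omega_1,\ldots,\omega_d$. Take $\Lambda=\{k\cdot\omega:k\in\{1,\ldots,N\}^d\}$ and $a_\lambda=N^{-d/2}e^{i\lambda y}$. Each $\gamma\in\Gamma$ equals $\lambda-\nu$ for $(1+o(1))N^d$ pairs as $N\to\infty$. Hence $Q$ tends to the middle expression, and Theorem \ref{form} applies.
\end{proof}

Hurst's two values of $y$, inserted in Corollary \ref{ing}, give his constants, and so a second derivation of Theorem \ref{main} that uses no data from \cite{BT}. His two numbers took larger reductions to find than the basis in (b), though they are quicker to check.

\end{document}
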